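\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\operatorname{E}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ehat}{\widehat E}

\title{\bfseries Deterministic Learning of Graphs and Hypergraphs:\\ The Optimal Trade-off Between Rounds and Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
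An edge-detecting query reveals whether a chosen set of vertices contains an edge of a hidden graph. A random graph with about $k$ edges on $n$ vertices can be recovered from $\bigO(k\log n)$ such queries in one round, and randomized algorithms reach this count on every graph in a few rounds. Abasi and Bshouty asked whether a deterministic algorithm can do so in a constant number of rounds. The best known constant-round bound was $\bigO(k^2\log n)$. We answer the question in the negative and determine the trade-off. For every fixed $R\ge3$, and $n$ at least a fixed power of $k$, deterministic learning in $R$ rounds requires exactly $\Theta(k^{1+1/(2R-3)}\log n)$ queries. The count $\bigO(k\log n)$ becomes attainable at $\Theta(\log k/\log\log k)$ rounds. More generally, for every fixed $r\ge2$ and $R\ge1$, we find an explicit exponent $\alpha_r(R)$ such that the complexity for $r$-uniform hypergraphs is $k^{\alpha_r(R)}\log n$, up to a factor $\bigO(\log k)$. We also learn $r$-uniform hypergraphs deterministically with the optimal $\bigO_r(k\log n)$ queries in $\log k+\bigO(r)$ rounds, without knowing $k$. The upper bounds rest on covering all unresolved candidates by a weighted family of small vertex sets whose total weight is linear in $k$. The lower bounds come from an adversary that builds such a family itself.
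\end{abstract}

\section{Introduction}

In graph learning with \emph{edge-detecting queries}, the vertex set is known and the edge set is hidden. The learner names a set of vertices and is told whether it contains an edge. The model originates in genome sequencing and in the screening of chemical reactions~\cite{ABKRS04,AC08}. In these applications a batch of experiments can be run in parallel, so the number of rounds matters as well as the number of queries.

Counting shows that $\Omega(k\log n)$ queries are needed for sparse graphs with $k$ edges on $n$ vertices. This bound is known to be attainable in three situations. First, the learner may be fully adaptive~\cite{J02,AC08}. Second, the graph may be random: one round suffices for Erd\H{o}s--R\'enyi graphs~\cite{LFS19}, and Ta~\cite{Ta26}, improving on~\cite{TS25}, decodes such a round in time $\bigO(k\log n)$. Third, the learner may be randomized and use a constant number of rounds~\cite{AC08,AB19}.

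Much less is known when few rounds are available and neither source of randomness can be relied on, so that one fixed strategy must succeed on every graph. Up to a factor $\log k$, one round costs $k^3\log n$ queries and two rounds cost $k^2\log n$~\cite{AB19}. For three or more rounds, nothing better than the two-round algorithm and the counting bound was known. Abasi and Bshouty~\cite{AB19} list the three-round complexity as open, and ask whether constantly many deterministic rounds can achieve $\bigO(k\log n)$ queries. For $r$-uniform hypergraphs with $r\ge3$, we know of no published deterministic algorithm whose query count is nearly linear in $k$, even with unlimited adaptivity.

We settle these questions by finding the optimal exponent of $k$ for every number of rounds and every uniformity.

\paragraph{Challenges.}
A fixed design cannot behave like a random one on all inputs. Roughly $\sqrt k$ well-placed edges can make every query containing a given vertex positive, so the learner cannot tell a vertex of huge degree from a decoy. An algorithm must therefore limit the total damage that $k$ edges can do, including damage to parts of the graph they do not touch. A lower bound must stop the learner from examining many suspicious vertices in a single query. In a hypergraph, suspicious sets come in all sizes, and the adversary can move from one size to the next during the game.

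\subsection{Main Result and Contributions}

Let $Q_r(n,k,R)$ be the optimal worst-case number of queries for deterministically learning an $r$-uniform hypergraph with at most $k$ edges in $R$ rounds. Theorems~\ref{thm:main} and~\ref{thm:optimal} give the formal statements.

\begin{quote}
\textbf{Main result.} Fix $r\ge2$ and $R\ge1$, and let $n\ge k^C$ for a sufficiently large constant $C$. With $\alpha_r(R)$ as in Definition~\ref{def:exponent},
\[
\Omega\Bigl(k^{\alpha_r(R)}\frac{\log n}{\log k}\Bigr)\le Q_r(n,k,R)\le\bigO\bigl(k^{\alpha_r(R)}\log n\bigr).
\]
For graphs and $R\ge3$ there is no gap: $Q_2(n,k,R)=\Theta\bigl(k^{1+1/(2R-3)}\log n\bigr)$.
\end{quote}

\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item \emph{The trade-off for graphs.} Three rounds cost $\Theta(k^{4/3}\log n)$ queries, four cost $\Theta(k^{6/5}\log n)$, and so on. No constant number of rounds reaches $\bigO(k\log n)$, in contrast with randomized learning.
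\item \emph{The exponent for every uniformity.} For fixed $r$ and large $R$, it is about $1+(\frac12+\dots+\frac1r)/R$. For fixed $R$ and large $r$, it is about $r^{1/R}$. Thus a second round already lowers it from $r+1$ to about $\sqrt r$.
\item \emph{Optimal query counts.} For graphs, $\Theta(\log k/\log\log k)$ rounds are necessary and sufficient for $\bigO(k\log n)$ queries. Two rounds suffice if the maximum degree is bounded. For $r$-uniform hypergraphs, $\log k+\bigO(r)$ rounds suffice for $\bigO_r(k\log n)$ queries.
\end{enumerate}

Table~\ref{tab:comparison} compares these bounds with earlier ones. At $R=1$, the factor $\log k$ in the main result is the long-standing gap for cover-free families. Our designs are shown to exist by random sampling, and we do not give an explicit construction. Decoding takes time polynomial in $n$, and we do not match the sublinear decoding of~\cite{Ta26}.

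\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Setting}&\textbf{Earlier lower bound}&\textbf{Earlier upper bound}&\textbf{This work}\\\hline
Graphs, $R=3$&$k\log n$&$k^2\log n$~\cite{AB19}&$\Theta(k^{4/3}\log n)$\\\hline
Graphs, fixed $R\ge4$&$k\log n$&$k^2\log n$~\cite{AB19}&$\Theta(k^{1+1/(2R-3)}\log n)$\\\hline
$r$-uniform, any $R$ allowed&$k\log n$&$k^{(r+3)/2}+k\log n$~\cite{ABM14}&$\Theta(k\log n)$\\\hline
\end{tabular}
\caption{Deterministic query bounds, with $r\ge3$ fixed in the last row. Constant factors are omitted.}
\label{tab:comparison}
\end{table}

\subsection{Related Work}

\emph{Graphs.}
The closest work is~\cite{AB19}. Besides the results quoted above, it gives a polynomial-time deterministic algorithm with $k^{2+\epsilon}\log n$ queries in a constant number of rounds. It also gives a round lower bound for the different problem in which $k$ is unknown. Its lower bounds join a special vertex to other vertices so that a useful query contains only one of them, a device we reuse. Separating high-degree vertices and splitting the rest into independent sets goes back to~\cite{AC08}. Alon et al.~\cite{ABKRS04} learn matchings deterministically with $\bigO(n^{1+1/(2(R-1))}\log n)$ queries in $R\ge2$ rounds. Theorem~\ref{thm:optimal} improves this to $\bigO(n\log n)$ in two rounds. Round trade-offs for finding a single edge appear in~\cite{KN22}.

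\emph{Hypergraphs.}
Angluin and Chen~\cite{AC06} learn $r$-uniform hypergraphs with $2^{4r}k\operatorname{poly}(r,\log n)$ randomized queries in polylogarithmically many rounds. The idea of querying a small set together with a random sample, at a rate tuned to that set, is theirs. Deterministic algorithms for the larger class of hypergraphs of rank at most $r$ appear in~\cite{ABM14,ABM18,DVPS16}. Random hypergraphs are treated in~\cite{ART25,PT26}.

\emph{Group testing and candidate lists.}
For $r=1$, two deterministic rounds attain $\bigO(k\log n)$ tests by first producing a short list of candidates~\cite{DGV05}. Our algorithm generalizes this step. For an unknown number $d$ of defectives, Damaschke and Sheikh Muhammad~\cite{DS10} show that $\bigO(d\log n)$ tests require $\Omega(\log d/\log\log d)$ rounds and are achievable in $\bigO(\log d)$ rounds. Our adversary plays a similar game on many vertices at once, and Lemma~\ref{lem:competitive} closes their gap. Our use of maximal subfamilies with capped degrees resembles the container method~\cite{BMS15,ST15}. As in~\cite{Ta26}, we bound the work of all stages together.

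\subsection{Technical Overview}

\emph{Cores.}
A candidate is an $r$-set whose status is not yet known. After a round at scale $D$, the learner picks a maximal family of candidates in which each set $\psi$ lies in at most $D^{r-|\psi|}$ members. The sets that reach this cap are the \emph{cores}, and every candidate contains one. In the next round, each core is queried together with sparser random samples.

\emph{Total weight.}
Give a core its cap as weight. We show that one design keeps the total weight $\bigO(k)$ on all inputs. The reason is that a capped family of $s$ non-edges, lying away from sets of high degree, survives a round with probability $n^{-\Omega(s)}$. This pays for a union bound over all such families and all hidden hypergraphs.

\emph{Where the exponent comes from.}
Consider graphs and a budget of $\tau\log n$ queries. The first round leaves about $k/\sqrt\tau$ unresolved vertices. Each further round divides their number by $\tau/k$. A vertex that is still unresolved in the last round costs about $k^2$ queries, so we need $(k/\sqrt\tau)(k/\tau)^{R-2}<1$. This gives $\tau=k^{1+1/(2R-3)}$.

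\emph{The adversary.}
The adversary maintains sets that play the role of cores. It plants a clique so that a useful query contains at most $r$ of them. In each round it spends edges to keep the least-queried ones unresolved. When it cannot afford to protect even one, it enlarges one of them in many different ways and plants a new clique.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and defines the exponent. Section~\ref{sec:design} describes the algorithm. Section~\ref{sec:analysis} states and proves the upper and lower bounds. Two auxiliary proofs are in the appendix.

\section{Problem Setup and Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
Logarithms written $\log$ are binary. Let $V=[n]$ and $n>r\ge2$. An \emph{$r$-set} is an $r$-element subset of $V$. For $\psi\subseteq V$ with $|\psi|\le r$, put $u(\psi):=r-|\psi|$, and call $\psi$ \emph{proper} if $u(\psi)\ge1$. For a family $F$ of $r$-sets, $\deg_F(\psi)$ is the number of members of $F$ containing $\psi$. A subscript $r$ on a constant or on $\bigO(\cdot)$ indicates dependence on $r$ only.

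\paragraph{Query model.}
The hidden object is a family $E$ of $r$-sets, called edges. A query $S\subseteq V$ is \emph{positive} if it contains an edge and \emph{negative} otherwise.

\paragraph{Recovery in rounds.}
A deterministic $R$-round algorithm submits at most $R$ batches of queries, each determined by the earlier answers. It must output $E$ whenever $|E|\le k$. The quantity $Q_r(n,k,R)$ is the minimum, over such algorithms, of the largest total number of queries on such an input.

\subsection{Mathematical and Computational Assumptions}

The lower bounds place no restriction on computation. The upper bounds use a stored design that does not depend on $E$. For fixed $r$, the design has size polynomial in $n$, and the algorithms run in polynomial time given the design. We use two standard facts about cover-free families.

\begin{fact}\label{fact:cff}
For $1\le u\le r$ and $b\ge1$, there is a family of $\bigO_r(b^{u+1}\log n)$ subsets of $V$ with the following property. For every $u$-set $g$ and every set $Y$ of at most $b$ vertices disjoint from $g$, some member contains $g$ and avoids $Y$.
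\end{fact}

Indeed, a set containing each vertex independently with probability $1/(b+1)$ serves a given pair $(g,Y)$ with probability at least $(b+1)^{-u}/e$, and there are at most $(n+1)^{u+b}$ pairs.

\begin{fact}[\cite{DR82,F96}]\label{fact:DR}
There is an absolute constant $c_0>0$ with the following property. Let $b\ge2$ and $|U|\ge b^3$, and let $\cS$ be a family of fewer than $c_0b^2\log|U|/\log b$ sets. Then there are $v\in U$ and $Y\subseteq U\setminus\{v\}$ with $|Y|\le b$ such that every member of $\cS$ containing $v$ meets $Y$.
\end{fact}

\subsection{The Trade-off Exponent}

In the following recursion, $k^\alpha\log n$ is the query budget, $k^{x_t}$ is the scale reached after $t$ rounds, and $u_t$ bounds the number of vertices that a core still lacks.

\begin{definition}\label{def:exponent}
For $\alpha\ge1$, set $x_0:=1/r$. As long as $x_t\le1$, set
\begin{equation}\label{eq:recursion}
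u_t:=\lfloor1/x_t\rfloor,\qquad x_{t+1}:=x_t+\frac{\alpha-1}{u_t}.
\end{equation}
Call $\alpha$ \emph{$R$-hard} if $x_0,\dots,x_{R-1}\le1$ and
\begin{equation}\label{eq:hard}
\alpha\le2+u_{R-1}(1-x_{R-1}).
\end{equation}
Let $\alpha_r(R)$ be the supremum of the $R$-hard values.
\end{definition}

Note that $x_1=\alpha/r$ and that $\alpha=1$ is $R$-hard. Since $u_t(1-x_t)\le1/x_t-1$, every $R$-hard value satisfies
\begin{equation}\label{eq:alphamax}
\alpha\le1+1/x_{R-1}\le r+1.
\end{equation}
Table~\ref{tab:values} lists small cases. The next proposition is proved in Appendix~\ref{app:exponent}.

\begin{proposition}\label{prop:exponent}
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\alpha_r(1)=r+1$. For $R\ge2$ we have $\alpha_2(R)=1+\frac1{2R-3}$, and this value is $R$-hard.
\item For fixed $r$ and $R\to\infty$, $\alpha_r(R)=1+\frac1R\sum_{i=2}^r\frac1i+\bigO_r(R^{-2})$.
\item For fixed $R$ and $r\to\infty$, $\alpha_r(R)=(1+o(1))\,r^{1/R}$.
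\end{enumerate}
\end{proposition}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$R=1$&$R=2$&$R=3$&$R=4$&$R=5$&$R=6$\\\hline
$r=2$&$3$&$2$&$4/3$&$6/5$&$8/7$&$10/9$\\\hline
$r=3$&$4$&$9/4$&$3/2$&$15/11$&$21/17$&$6/5$\\\hline
$r=4$&$5$&$12/5$&$2$&$10/7$&$4/3$&$46/37$\\\hline
\end{tabular}
\caption{Values of $\alpha_r(R)$.}
\label{tab:values}
\end{table}

\subsection{Spread Families}

\begin{definition}
Let $D$ be a positive integer. A family $F$ of $r$-sets is \emph{$D$-spread} if $\deg_F(\psi)\le D^{u(\psi)}$ for all $\psi$ with $|\psi|\le r$. A set $\psi$ attaining equality is \emph{saturated}.
\end{definition}

Subfamilies of a spread family are spread. The saturated $r$-sets are exactly the members of the family.

\begin{fact}\label{fact:cores}
Let $H$ be an inclusion-maximal $D$-spread subfamily of a family $\cC$ of $r$-sets, and let $\cK$ be its family of saturated sets. Then every member of $\cC$ contains a member of $\cK$, and $\sum_{\chi\in\cK}D^{u(\chi)}\le2^r|H|$.
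\end{fact}

\begin{proof}
A member of $H$ is saturated. Any other member of $\cC$ cannot be added to $H$, so it contains a saturated set. The sum equals $\sum_{\chi\in\cK}\deg_H(\chi)$, and each member of $H$ has $2^r$ subsets.
\end{proof}

\section{Core Refinement Approach for Graph Learning}
\label{sec:design}

The algorithm is parameterized by positive integers $D_1,D_2,\dots$ with $D_{t+1}\ge2D_t$, called \emph{scales}. Different choices of scales will give our different upper bounds.

\subsection{Testing Procedure}

Put $p_t:=1/(2^{r+2}D_t)$. For each round $t$ and each proper set $\chi$, let $\cS_{t,\chi}$ be a list of
\[
\bigl\lceil12r\,p_t^{-u(\chi)}\ln n\bigr\rceil
\]
random sets. Each consists of $\chi$ together with every other vertex independently with probability $p_t$, and all these sets are independent. For an $r$-set $\chi$, let $\cS_{t,\chi}:=\{\chi\}$. In both cases,
\begin{equation}\label{eq:listsize}
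|\cS_{t,\chi}|=\bigO_r\bigl(D_t^{u(\chi)}\log n\bigr).
\end{equation}
The lists form the \emph{design}. It is sampled once, and we will fix an outcome that is good for all inputs.

\subsection{Decoding Procedure}

Algorithm~\ref{alg:main} maintains the candidates $\cC_t$, the cores $\cK_t$, and the confirmed edges $\Ehat$. It queries only the lists of the current cores.

\begin{algorithm}[htbp]
\caption{Core refinement}
\label{alg:main}
\begin{algorithmic}[1]
\State $\cC_0\gets\binom Vr$, $\ \cK_0\gets\{\varnothing\}$, $\ \Ehat\gets\varnothing$.
\For{$t=1,2,\dots$ while $\cC_{t-1}\ne\varnothing$}
\State Query all sets in $\cS_{t,\chi}$, for all $\chi\in\cK_{t-1}$.
\State Add to $\Ehat$ the $r$-sets in $\cK_{t-1}$ that were answered positively.
\State $\cC_t\gets\{f\in\cC_{t-1}\setminus\cK_{t-1}: f\text{ lies in no negative query}\}$.
\State $H_t\gets$ the maximal $D_t$-spread subfamily of $\cC_t$ built greedily in lexicographic order.
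\State $\cK_t\gets$ the saturated sets of $H_t$.
\EndFor
\State \Return $\Ehat$.
\end{algorithmic}
\end{algorithm}

After every round, $\Ehat\subseteq E\subseteq\Ehat\cup\cC_t$, and every candidate contains a core by Fact~\ref{fact:cores}. If $\cK_t$ has no proper member, then $\cC_t=\cK_t$ and the algorithm ends within one more round. This happens at the latest when $D_t>n^r$. Hence the algorithm always returns $E$ within $r\log n+3$ rounds. Its cost is governed by the \emph{weights}
\[
W_t:=\sum_{\chi\in\cK_t}D_t^{u(\chi)}\qquad(t\ge1).
\]
Quantities indexed by rounds that are not executed are taken to be empty or zero.

\section{Algorithmic Guarantees}
\label{sec:analysis}

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $k\ge2$.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item For all $n>r$ and $R\ge1$, we have $Q_r(n,k,R)=\bigO_r\bigl(k^{\alpha_r(R)}\log n\bigr)$.
\item For every $R\ge1$ there are $c,C>0$, depending only on $r$ and $R$, such that $n\ge k^C$ implies
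\[
Q_r(n,k,R)\ge c\,k^{\alpha_r(R)}\log n/\log k.
\]
\item There are absolute constants $c,C>0$ such that $R\ge3$ and $n\ge k^C$ imply
\[
Q_2(n,k,R)\ge c\,R^{-2}k^{1+1/(2R-3)}\log n.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:optimal}
Let $k\ge4$. The following statements hold for deterministic algorithms.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item One algorithm, which is not told $k$, learns every $r$-uniform hypergraph with at most $k$ edges using $\bigO_r(k\log n)$ queries in $\log k+\bigO(r)$ rounds.
\item Graphs with at most $k$ edges can be learned with $\bigO(k\log n)$ queries in $\bigO(\log k/\log\log k)$ rounds. Conversely, for fixed $r\ge2$ and $n\ge k^{C_r}$, an algorithm making $\bigO(k\log n)$ queries on $r$-uniform hypergraphs needs $\Omega(\log k/\log\log k)$ rounds.
\item Graphs with at most $k$ edges and maximum degree at most $\Delta$ can be learned with $\bigO(\Delta^2k\log n)$ queries in two rounds.
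\end{enumerate}
\end{theorem}

We first analyze one round of Algorithm~\ref{alg:main} and then all rounds together. After that we construct the adversary and assemble the proofs.

\subsection{One-Round Survival}

Fix $E$. A proper set $\psi$ is \emph{$D$-heavy} if $\deg_E(\psi)>D^{u(\psi)}$. An $r$-set is \emph{$D$-light} if it is not an edge and contains no $D$-heavy set.

\begin{lemma}\label{lem:query}
Let $F$ be a $D_t$-spread family of $D_t$-light sets, and let $\chi$ be proper. With probability at least $\frac12\deg_F(\chi)\,p_t^{u(\chi)}$, a given set $S$ in $\cS_{t,\chi}$ is negative and contains a member of $F$.
\end{lemma}

\begin{proof}
Write $D=D_t$ and $p=p_t$. Let $f\in F$ contain $\chi$, so that $\Pp[f\subseteq S]=p^{u(\chi)}$. Condition on $f\subseteq S$. Another member of $E\cup F$ meets $f$ in a proper set $\psi$, and lies in $S$ with probability $p^{u(\psi)}$. As $f$ is light and $F$ is spread, at most $2D^{u(\psi)}$ members of $E\cup F$ contain $\psi$. The expected number of other members inside $S$ is therefore at most
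\[
\sum_{\psi\subsetneq f}2(Dp)^{u(\psi)}\le2^{r+1}Dp=\frac12.
\]
Thus, with probability at least $\frac12p^{u(\chi)}$, the set $f$ is the only member of $E\cup F$ inside $S$. In that event $S$ is negative, since $f\notin E$. These events are disjoint for different $f$.
\end{proof}

Let $Z_t$ be the number of $D_t$-light members of $H_t$. Write $\Pp_t$ and $\E_t$ for probability and expectation when $E$ and the lists of all earlier rounds are fixed.

\begin{lemma}\label{lem:tail}
For every integer $s\ge1$, we have $\Pp_t[Z_t\ge s]\le n^{-5rs}$.
\end{lemma}

\begin{proof}
The families $\cC_{t-1}$ and $\cK_{t-1}$ are fixed. If $Z_t\ge s$, then there is a $D_t$-spread family $F\subseteq\cC_{t-1}\setminus\cK_{t-1}$ of $s$ light sets, none of which lies in a negative query of round $t$. Fix such a family $F$ in advance. Each of its members contains a proper core, so $\sum_\chi\deg_F(\chi)\ge s$, where $\chi$ runs over the proper members of $\cK_{t-1}$. By Lemma~\ref{lem:query} and independence, all of $F$ survives with probability at most
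\[
\exp\Bigl(-\frac12\sum_\chi|\cS_{t,\chi}|\deg_F(\chi)\,p_t^{u(\chi)}\Bigr)\le n^{-6rs}.
\]
There are at most $n^{rs}$ choices of $F$.
\end{proof}

\subsection{Global Analysis of the Core Weight}

\begin{proposition}\label{prop:weight}
Let $B:=4^{r+1}$. With probability at least $1-4n^{-2r}$, the design has the property that
\[
\sum_{t\ge1}W_t\le B|E|\qquad\text{for every $r$-uniform hypergraph $E$ on $V$.}
\]
\end{proposition}

\begin{proof}
Fix $E$ with $\ell$ edges. Lemma~\ref{lem:tail} gives $\E_t[n^{2rZ_t}]\le1+2n^{-3r}$. There are at most $r\log n+3$ rounds, so successive conditioning yields $\E[n^{2r\sum_tZ_t}]\le2$. By Markov's inequality,
\[
\Pp\Bigl[\sum_tZ_t\ge\ell+1\Bigr]\le2n^{-2r(\ell+1)}.
\]
At most $n^{r\ell}$ hypergraphs have $\ell$ edges. Summing over $\ell\ge0$, we find that $\sum_tZ_t\le|E|$ holds for all $E$ at once, except with probability $4n^{-2r}$. Assume that it does.

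A member of $H_t$ is light, or is an edge, or contains a heavy set. Light members contribute at most $|E|$ to $\sum_t|H_t|$. Edges also contribute at most $|E|$, because a member of $H_t$ leaves the candidate set in round $t+1$. Since $H_t$ is spread and the scales at least double, the remaining members contribute at most
\[
\sum_{\psi\text{ proper}}\ \sum_{t:\,D_t^{u(\psi)}<\deg_E(\psi)}D_t^{u(\psi)}\le\sum_\psi2\deg_E(\psi)\le2^{r+1}|E|.
\]
Fact~\ref{fact:cores} now gives $\sum_tW_t\le2^r(2+2^{r+1})|E|\le B|E|$.
\end{proof}

From now on we fix, for each sequence of scales, a design with this property. Algorithm~\ref{alg:main} is then deterministic. Its first round shows how much of the non-adaptive guarantee for random graphs carries over to arbitrary graphs.

\begin{corollary}\label{cor:first}
There is a set of $\bigO(k\log n)$ non-adaptive queries with the following property. For every graph with at most $k$ edges, the answers determine a set $X$ of at most $8\sqrt k$ vertices and a set $H$ of at most $64k$ pairs such that every edge meets $X$ or belongs to $H$.
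\end{corollary}

\begin{proof}
Take $r=2$ and $D_1=\lfloor8\sqrt k\rfloor+1$. Then $W_1\le64k<D_1^2$, so $\varnothing\notin\cK_1$. Let $X$ consist of the one-vertex cores, and let $H=H_1$. Every edge lies in $\cC_1$ and so contains a core.
\end{proof}

\subsection{The Adversary}
\label{sec:adversary}

We need two lemmas on set systems. The first shows that, after restricting to a large subset, one planted edge can account for about $j$ queries.

\begin{lemma}\label{lem:block}
Let $U$ be a nonempty finite set, $\cS$ a family of $N$ sets, $u\ge1$ an integer, and $j>0$. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $u=1$ and $\lambda=2^j$;
\item $j$ is an integer, $\lambda=2\sum_{i=0}^j\binom Ni$, and $|U|\ge u\lambda$.
\end{enumerate}
Then there are $U'\subseteq U$ with $|U'|\ge|U|/\lambda$ and a family $\cB$ of at most $N/j+1$ subsets of $U$ of size $u$, such that every member of $\cS$ meeting $U'$ contains a member of $\cB$.
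\end{lemma}

\begin{proof}
(a) Assume $N\ge1$ and put $b=\lceil N/j\rceil$. Classify the tuples in $U^b$ by the members of $\cS$ that they meet. Some class has at least $2^{-N}|U|^b$ tuples. Let $U'$ be the set of all entries of tuples in this class. Then $|U'|^b\ge2^{-N}|U|^b$, so $|U'|\ge2^{-j}|U|$. A member of $\cS$ meeting $U'$ meets one tuple of the class, and hence all of them. Let $\cB$ consist of the entries of any one such tuple, as singletons.

(b) While some $j$ members of $\cS$ have $u$ common elements in $U$, put such a $u$-set into $\cB$ and discard those members. This adds at most $N/j$ sets. Afterwards, at most $u\binom Nj\le u\lambda/2\le|U|/2$ elements of $U$ lie in $j$ or more remaining members. Classify the other elements by the remaining members that contain them. There are at most $\lambda/2$ classes, so some class $U'$ has size at least $|U|/\lambda\ge u$. A remaining member meeting $U'$ contains all of $U'$, so it suffices to add one $u$-subset of $U'$ to $\cB$.
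\end{proof}

The second lemma says that a small query rarely contains a random tuple, while a large query is likely to contain one of many random tuples.

\begin{lemma}\label{lem:dilute}
Let $U$ be a nonempty finite set, $\cS$ a family of $N$ sets, and $0\le v\le r$ and $w,b\ge1$ integers. Draw $g\in U^v$ and $z_1,\dots,z_b\in U^w$ uniformly and independently. The expected number of members of $\cS$ that contain $g$ and contain none of the $z_l$ is at most $r!\,Nb^{-v/w}$.
\end{lemma}

\begin{proof}
For $S\in\cS$, put $p=|S\cap U|/|U|$ and $y=pb^{1/w}$. The probability in question is
\[
p^v(1-p^w)^b\le b^{-v/w}y^ve^{-y^w}.
\]
The factor $y^ve^{-y^w}$ is at most $1$ if $y\le1$, and at most $y^ve^{-y}\le v!$ if $y\ge1$.
\end{proof}

\paragraph{Parameters.}
Let $\alpha$ be $R$-hard, with $x_t$ and $u_t$ given by~\eqref{eq:recursion}. Put $M:=k/(C_1R)$, where $C_1\ge8$ is a large constant depending only on $r$. We treat two cases in parallel.
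\begin{itemize}[itemsep=2pt]
\item In the \emph{general case}, $j:=\bigl\lfloor\log n/(4R(r+4)\log k)\bigr\rfloor$.
\item In the \emph{graph case}, $r=2$, $R\ge3$, $\alpha=1+\frac1{2R-3}$, and $j:=\log n/(4R)$.
\end{itemize}
Assume $n\ge k^C$. Here $C$ is large in terms of $r$ and $R$ in the general case, so that $j\ge1$, and is a large absolute constant in the graph case.

\begin{proposition}\label{prop:adversary}
In both cases, if $M\ge1$ then $Q_r(n,k,R)>jM^\alpha$.
\end{proposition}

\begin{proof}
Suppose an $R$-round algorithm makes at most $T:=jM^\alpha$ queries on every input with at most $k$ edges. After round $t\le R-1$, the adversary holds a set $E_t$ of \emph{committed} edges and a family $\cA_t$ of
\[
K_t:=\bigl\lceil M^{1-u_tx_t}\bigr\rceil
\]
\emph{anchors}, which are vertex sets of size $r-u_t$. Each anchor $\chi$ has a \emph{reservoir} $U_\chi\subseteq V\setminus\chi$. We maintain four conditions, where $C_2$ depends only on $r$.
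\begin{enumerate}[label=(A\arabic*),itemsep=2pt]
\item All answers so far agree with $E_t$, and $|E_t|\le C_2tM$.
\item Every negative query so far that contains an anchor $\chi$ is disjoint from $U_\chi$.
\item Every vertex set containing more than $r$ anchors contains an edge of $E_t$.
\item $|U_\chi|\ge2^{u_t-r}n^{1-t/(4R)}$ for every anchor $\chi$.
\end{enumerate}
They hold for $t=0$ with $E_0=\varnothing$, the single anchor $\varnothing$, and the reservoir $V$. We take $C_1\ge4C_2$, so $|E_t|\le k/4$ and the next round has at most $T$ queries.

Condition (A2) gives the adversary its freedom: \emph{committing an $r$-set that contains an anchor and meets its reservoir changes no earlier answer.} Every edge committed below is of this kind.

Call a query of round $t+1$ \emph{live} if it contains no edge of $E_t$. Let $N_\chi$ be the number of live queries containing $\chi$. By (A3), the average of $N_\chi$ over the anchors is at most
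\begin{equation}\label{eq:average}
rT/K_t\le rjM^{\alpha-1+u_tx_t}.
\end{equation}

\emph{Choosing the next anchors.}
Let $t\le R-2$. Write $u=u_t$, $u'=u_{t+1}$, $D=M^{x_{t+1}}$ and $K=K_{t+1}$. By~\eqref{eq:recursion}, the right side of~\eqref{eq:average} equals $rjD^u$. Also $1\le D^{u'}\le M$, and hence $KD^{u'}\le2M$.

We choose $K$ new anchors $\chi'$ with provisional reservoirs, possibly committing some edges. Let $\cS_{\chi'}$ denote the queries of this round that contain $\chi'$ and contain no edge committed up to that point. We will ensure that
\begin{equation}\label{eq:load}
\sum_{\chi'}|\cS_{\chi'}|\le2r\cdot r!\,jKD^{u'}.
\end{equation}

If $u'=u$, then $K\le K_t$. Keep the $K$ anchors with the smallest $N_\chi$, along with their reservoirs. Then~\eqref{eq:load} follows from~\eqref{eq:average}, and (A3) is inherited.

If $u'<u$, pick an anchor $\chi$ with $N_\chi\le rjD^u$, and put $b=\lceil D^{u'}\rceil$. Draw the following uniformly and independently from $U_\chi$: a tuple $g$ of $u-u'-1$ vertices, single vertices $h_1,\dots,h_K$, and tuples $z_1,\dots,z_b$ of $u'$ vertices each. Put $\chi_i:=\chi\cup g\cup\{h_i\}$. Apply Lemma~\ref{lem:dilute} with $v=u-u'$ and $w=u'$ to the live queries containing $\chi$. For each $i$, the expected number of them that contain $\chi_i$ and no $z_l$ is at most
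\[
r!\,N_\chi D^{-(u-u')}\le r\cdot r!\,jD^{u'}.
\]
With probability at least $1/2$, the sum of these numbers over $i$ obeys the bound in~\eqref{eq:load}. Only $\bigO_r(k)$ vertices are drawn and $|U_\chi|\ge\sqrt n$, so they are all distinct with probability greater than $1/2$. Fix an outcome with both properties.

Commit the $Kb\le4M$ edges $\chi_i\cup z_l$, which gives~\eqref{eq:load} for the new anchors $\chi_1,\dots,\chi_K$. Also commit $\chi\cup g\cup J$ for every $(u'+1)$-subset $J$ of $\{h_1,\dots,h_K\}$, which gives (A3). This clique is affordable: $(u'+1)x_{t+1}>1$ implies $1-u'x_{t+1}<1/(u'+1)$, so it has at most $K^{u'+1}\le2^rM$ edges. The provisional reservoir of $\chi_i$ is $U_\chi\setminus\chi_i$, of size at least $|U_\chi|/2$.

\emph{Answering the round.}
For each new anchor $\chi'$, apply Lemma~\ref{lem:block} to its provisional reservoir and the family $\cS_{\chi'}$, with subset size $u'$. The provisional reservoir has size at least $2^{-r}n^{3/4}\ge\sqrt n$. In the graph case $u'=1$, and we use (a) with $\lambda=n^{1/(4R)}$. In the general case we use (b). There~\eqref{eq:alphamax} gives $|\cS_{\chi'}|\le T\le jk^{r+1}$, so
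\[
\lambda\le2(ek^{r+1})^j\le k^{(r+4)j}\le n^{1/(4R)},
\]
and the size requirement in (b) holds.

Let $U_{\chi'}$ be the resulting set $U'$, and commit $\chi'\cup z$ for all $z\in\cB$. By~\eqref{eq:load}, this adds at most $(2r\cdot r!+1)KD^{u'}=\bigO_r(M)$ edges over all anchors. Let $E_{t+1}$ be the set of all committed edges, and answer the round according to $E_{t+1}$. Conditions (A1), (A3) and (A4) now hold.

It remains to check (A2). A negative query of this round containing $\chi'$ belongs to $\cS_{\chi'}$ and contains no member of $\cB$, so it misses $U_{\chi'}$. An earlier negative query containing $\chi'$ contains the old anchor from which $\chi'$ arose. It therefore misses the old reservoir, which includes $U_{\chi'}$.

\emph{The last round.}
Let $t=R-1$ and $u=u_t$. By~\eqref{eq:average} and~\eqref{eq:hard}, some anchor $\chi$ has $N_\chi\le rjM^{u+1}$. Put $b=\lfloor k/4\rfloor$. Since $k\ge C_1\ge8$, we have $b\ge2$ and $b\ge k/8\ge M$.

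Apply Lemma~\ref{lem:dilute} on $U_\chi$ with $v=u-1$ and $w=1$. As before, we can fix a tuple $g$ and vertices $z_1,\dots,z_b$, with all vertices distinct, so that the following holds. The family $\cS$ of live queries containing $\chi':=\chi\cup g$ and no $z_l$ satisfies
\[
|\cS|\le2\,r!\,N_\chi b^{-(u-1)}\le2r\cdot r!\,jM^2.
\]
Commit the edges $\chi'\cup\{z_l\}$. In the general case, $jM^2\le C_1^{-2}k^2\log n/\log k$. In the graph case we use instead
\[
|\cS|\le T\le C_1^{-1}k^{4/3}\log n\le2C_1^{-1}k^2\log n/\log k.
\]

Let $U$ be $U_\chi$ with the vertices of all committed edges removed. Then $U$ is disjoint from $\chi'$, and $|U|\ge n^{1/3}\ge b^3$. If $C_1$ is large enough, either bound on $|\cS|$ allows us to apply Fact~\ref{fact:DR}. It gives $v\in U$ and $Y\subseteq U\setminus\{v\}$, with $|Y|\le b$, such that every member of $\cS$ containing $v$ meets $Y$.

Let $E'$ consist of the committed edges and the sets $\chi'\cup\{y\}$ for $y\in Y$. Let $E''$ be $E'$ with the new edge $\chi'\cup\{v\}$ added. Both have at most $k/4+2b+1\le k$ edges, and both agree with the answers of the first $R-1$ rounds. A query of the last round containing $\chi'\cup\{v\}$ either contains a committed edge, or belongs to $\cS$ and meets $Y$. In both events it is positive for $E'$. Hence $E'$ and $E''$ produce identical answers, a contradiction.
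\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\alpha>\alpha_r(R)$, so $\alpha$ is not $R$-hard. We prove the bound $\bigO_r(k^\alpha\log n)$ with a constant independent of $\alpha$. Letting $\alpha$ decrease to $\alpha_r(R)$ then proves the claim.

Let $s$ be the first index with $x_s>1$ if there is one up to $R-1$, and let $s=R-1$ otherwise. Run $s$ rounds of Algorithm~\ref{alg:main} with
\[
D_t:=2^tB\lceil k^{x_t}\rceil\qquad(1\le t\le s).
\]
Later scales are irrelevant. For $1\le t\le s$, a proper core $\chi\in\cK_t$ satisfies
\[
Bk^{u(\chi)x_t}<D_t^{u(\chi)}\le W_t\le Bk,
\]
so $u(\chi)x_t<1$. Thus proper cores exist only if $x_t\le1$, and then $u(\chi)\le u_t$.

If $s\ge1$, the first round costs $\bigO_r(D_1^r\log n)=\bigO_r(k^\alpha\log n)$, because $x_1=\alpha/r$. For $1\le t<s$, we have $D_{t+1}/D_t\le4k^{(\alpha-1)/u_t}$. Hence
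\[
\sum_{\chi\in\cK_t}D_{t+1}^{u(\chi)}\le4^rk^{\alpha-1}W_t.
\]
By~\eqref{eq:listsize} and Proposition~\ref{prop:weight}, rounds $2,\dots,s$ together cost $\bigO_r(k^\alpha\log n)$.

In round $s+1\le R$, query each of the at most $Bk$ cores that are $r$-sets. For each proper core $\chi\in\cK_s$, also query $\chi\cup S$ for all $S$ in the family of Fact~\ref{fact:cff} with $u=u(\chi)$ and $b=k$. Consider a non-edge $f\supseteq\chi$. Choose a vertex outside $f$ from each edge, and let $Y$ be the set of chosen vertices. Some query contains $f$ and avoids $Y$, so it is negative. All remaining non-edges are therefore eliminated, and $E$ is determined.

If there is a proper core, then $x_s\le1$ and $s=R-1$. As $\alpha$ is not hard, this forces $\alpha>2+u_s(1-x_s)$. For $s=0$ this reads $\alpha>r+1$, and the round costs $\bigO_r(k^{r+1}\log n)$. For $s\ge1$, summing over proper cores gives
\[
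\sum_\chi k^{u(\chi)+1}\le k\sum_\chi D_s^{u(\chi)}k^{u(\chi)(1-x_s)}\le Bk^{2+u_s(1-x_s)}\le Bk^\alpha.
\]
So the last round also costs $\bigO_r(k^\alpha\log n)$.

(ii) If $M<1$, then $k$ is bounded in terms of $r$ and $R$, and the counting bound $Q_r(n,k,R)\ge\log n$ suffices. Otherwise, Proposition~\ref{prop:adversary} and~\eqref{eq:alphamax} show that every $R$-hard $\alpha$ satisfies
\[
Q_r(n,k,R)\ge\frac{\log n}{8R(r+4)\log k}\cdot\frac{k^\alpha}{(C_1R)^{r+1}}.
\]
Take the supremum over $\alpha$.

(iii) The value $\alpha=1+\frac1{2R-3}$ is $R$-hard by Proposition~\ref{prop:exponent}, and $(C_1R)^{\alpha-1}$ is bounded by an absolute constant. If $M\ge1$, Proposition~\ref{prop:adversary} gives the bound $jM^\alpha=\Omega(R^{-2}k^\alpha\log n)$. If $M<1$, then $k^{\alpha-1}=\bigO(1)$, and the counting bound $\log\binom{\binom n2}k\ge k\log n$ suffices.
\end{proof}

For Theorem~\ref{thm:optimal} we need a result on ordinary group testing, where a test reports whether a set of items contains a defective one. It is proved in Appendix~\ref{app:competitive}.

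\begin{lemma}\label{lem:competitive}
There is a deterministic group testing algorithm that finds all $d$ defectives among at most $n$ items, without knowing $d$, using $\bigO((d+1)\log n)$ tests. It uses $\bigO(\log d/\log\log d)$ rounds if $d\ge4$, and $\bigO(1)$ rounds otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(i) Run Algorithm~\ref{alg:main} with $D_t=2^t$. The first round costs $\bigO_r(\log n)$ and round $t+1$ costs $\bigO_r(W_t\log n)$. Proposition~\ref{prop:weight} bounds the total by $\bigO_r(k\log n)$. Once $2^t>Bk$ there are no proper cores, so at most $\log(Bk)+2$ rounds are used.

(ii) Obtain $X$ and $H$ from Corollary~\ref{cor:first}. In the second round, query each pair in $H$ and each pair inside $X$, which takes $\bigO(k)$ queries. The graph $(V,H)$ has $\bigO(k)$ edges, so it has a proper colouring with $\bigO(\sqrt k)$ colours. Each colour class $I$, with $X$ removed, is independent in the hidden graph. For $x\in X$ and $S\subseteq I$, the query $S\cup\{x\}$ is thus positive exactly when $S$ contains a neighbour of $x$.

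What remains is one group testing instance for each pair $(x,I)$. There are $\bigO(k)$ instances, and they have at most $k$ defectives in total. Solving them in parallel by Lemma~\ref{lem:competitive} proves the upper bound.

For the converse, first let $r=2$, and suppose $Q_2(n,k,R)\le Ak\log n$. We may assume $R\ge3$. Theorem~\ref{thm:main}(iii) gives $\log k\le(2R-3)\log(AR^2/c)$, so $R=\Omega(\log k/\log\log k)$. For larger $r$, adding the same $r-2$ new vertices to every edge of a graph shows that $Q_r(n,k,R)\ge Q_2(n-r+2,k,R)$.

(iii) Use the reduction in (ii). Each instance now has at most $\Delta$ defectives. Fact~\ref{fact:cff}, with $u=1$ and $b=\Delta$, solves it within the second round using $\bigO(\Delta^2\log n)$ queries.
\end{proof}

\section*{Declaration of AI Usage}
The results and text of this paper were produced by an AI model. The proofs have not been checked by a human referee or a proof assistant.

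\appendix

\section{Proof of the Exponent Formulas}
\label{app:exponent}

\begin{proof}[Proof of Proposition~\ref{prop:exponent}]
(i) For $R=1$, condition~\eqref{eq:hard} reads $\alpha\le r+1$. Now let $r=2$, $R\ge2$ and $\alpha>1$. Then $x_1>1/2$, so $u_t=1$ whenever $t\ge1$ and $x_t\le1$. The requirement $x_{R-1}\le1$ becomes
\[
\tfrac12+(\alpha-1)\bigl(R-\tfrac32\bigr)\le1,
\]
that is, $\alpha\le1+\frac1{2R-3}$. Such an $\alpha$ is at most $2$, so~\eqref{eq:hard} holds as well.

(ii) Put $a=\alpha-1$. If $a>1$, each step of the recursion exceeds $1/r$, so $\alpha$ is not $R$-hard once $R>r$. If $0<a\le1$, then~\eqref{eq:hard} is automatic, and $\alpha$ is $R$-hard exactly when at least $R$ terms $x_t$ are at most $1$.

For $1\le u\le r-1$, consider the interval $(\frac1{u+1},\frac1u]$, whose length is $\frac1{u(u+1)}$. The sequence passes its left endpoint by a step of size at most $a/(u+1)$, and moves inside it by steps of size $a/u$. The interval therefore contains $\frac1{(u+1)a}+\bigO(1)$ terms. In total, $\frac1a\sum_{i=2}^r\frac1i+\bigO(r)$ terms are at most $1$. This gives $\alpha_r(R)-1=\bigl(\sum_{i=2}^r\frac1i\bigr)/(R+\bigO(r))$.

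(iii) Since $1/u_t\ge x_t$, we have $x_{t+1}\ge\alpha x_t$. By~\eqref{eq:alphamax}, an $R$-hard $\alpha$ satisfies $\alpha-1\le r\alpha^{-(R-1)}$, and so $\alpha\le1+r^{1/R}$.

Conversely, fix $0<\epsilon<1$ and let $\alpha=(1-\epsilon)r^{1/R}$. When $x_t=o(1)$ we have $1/u_t=(1+o(1))x_t$. Induction thus gives $x_t=(1+o(1))\alpha^t/r=o(1)$ for $t\le R-1$. Hence
\[
u_{R-1}(1-x_{R-1})=(1+o(1))\frac{\alpha}{(1-\epsilon)^R}\ge\alpha
\]
for large $r$, and $\alpha$ is $R$-hard.
\end{proof}

\section{Deferred Proof for Group Testing}
\label{app:competitive}

Each round tests at two scales. The tests at the larger scale either prove that $d$ is much larger than the current estimate, or remove most of the candidates.

\begin{proof}[Proof of Lemma~\ref{lem:competitive}]
\emph{Partitions.}
Let $\cC$ be a finite set, and let $q\ge16$ and $\ell\ge1$ be integers. We claim that there are $\ell$ partitions of $\cC$ into $q$ labelled parts with the following property. Whenever at most $q/16$ parts of each partition are marked, fewer than $\max\{q,2^{-\ell}|\cC|\}$ elements lie only in marked parts.

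To see this, assign elements to parts uniformly and independently, and put $s=\max\{q,\lceil2^{-\ell}|\cC|\rceil\}$. For a fixed marking, the probability that at least $s$ elements lie only in marked parts is at most
\[
\bigl(e|\cC|16^{-\ell}/s\bigr)^s\le(e8^{-\ell})^s<2^{-\ell q}.
\]
There are at most $2^{\ell q}$ markings, which proves the claim.

\emph{The algorithm.}
Start with $q=16$ and with $\cC$ equal to the set of all items. In each round, put $\kappa=\lceil\sqrt{\log q}\rceil\ge2$ and apply the claim twice. The first system has $\lceil\log n\rceil$ partitions into $q$ parts. The second has $\lceil(\log n)/\kappa\rceil$ partitions into $\kappa q$ parts. Test every part of every partition, and delete from $\cC$ all items in negative tests. No defective is ever deleted.

If now $|\cC|\le\kappa q$, test the remaining items individually in one more round and stop. Otherwise, the claim shows that some partition of the first system has more than $q/16$ positive parts, so $d>q/16$. There are then two possibilities.
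\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Some partition of the second system has more than $\kappa q/16$ positive parts. Then $d>\kappa q/16$, and we replace $q$ by $\kappa q$.
\item No partition of the second system does. By the claim, $|\cC|$ has been divided by more than $n^{1/\kappa}$. We replace $q$ by $2q$.
\end{enumerate}

\emph{Tests.}
Throughout, $q\le\max\{16,32d\}$, so $\kappa=\bigO(\log n)$. Each round therefore uses $\bigO(q\log n)$ tests. Since $q$ at least doubles from one round to the next, the total is $\bigO((d+1)\log n)$.

\emph{Rounds.}
If $d<4$, the doubling of $q$ gives $\bigO(1)$ rounds, so let $d\ge4$. The largest value of $\kappa$ is $\bigO(\sqrt{\log d})$. This also bounds the number of rounds of type (b), because $|\cC|$ starts at no more than $n$ and is positive after each such round. At most $\sqrt{\log d}$ rounds of type (a) start with $q\le2^{\sqrt{\log d}}$. Each later round of type (a) multiplies $q$ by at least $(\log d)^{1/4}$, so there are $\bigO(\log d/\log\log d)$ of them.
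\end{proof}

\end{document}
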